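# On the Outage Probability of the Full-Duplex Relay Channel: A Proof by Thinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altieri, Rey Vega, Piantanida and Galarza expressed the outage probability (OP) of full-duplex decode-and-forward (DF) relaying through the joint Laplace transform of the interference at the relay and at the destination. We give a simpler proof of their theorem, for all relay positions and symbol correlations. Its main formula turns out to be the law of total probability for a single coin toss, and its exceptional case is a limit of the same identity. The distribution function of the cooperative signal power is never computed. We also give short proofs of two companion results: uncorrelated symbols are optimal for DF in sparse networks, and correlated interference costs compress-and-forward (CF) at most one bit.

## I. Introduction

A relay can help a wireless link only if it hears the source, and the transmitters that disturb the relay also disturb the destination. An outage analysis must therefore handle two dependent interference powers. For full-duplex DF with Rayleigh fading and Poisson interferers, this was done exactly in [1, Thm. 3.1], which is the central result of that work.

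The answer is a difference quotient of Laplace transforms, except in one symmetric configuration, where a derivative appears. This paper obtains both forms from one probabilistic identity.

### A. Related work

The proof in [1] conditions on the interference and diagonalizes the cooperative signal power, which is a Hermitian form in two Gaussian variables. It then finds the distribution function of that power by a change of variables, separately for distinct and for equal eigenvalues. Each expression is averaged over the interference, and the second also requires differentiating under the expectation. A version for uncorrelated symbols appears in [2], and related DF schemes in Poisson interference are studied in [3], [4].

The other standard route to this distribution is to invert the characteristic function of the form [5] by partial fractions. For sums of exponential variables, both routes are reviewed in [6].

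Our tool is the self-decomposability of the exponential law, which underlies the autoregressive models of Gaver and Lewis [7]. The closest earlier work is that of Mecke, Nagel and Weiss [8, Sec. 3.4]. They state the mixture identity that we use, and derive it from a series expansion which they interpret by Poisson thinning. Neither that identity nor its link with thinning is new here.

### B. Main Contributions

We apply the mixture identity directly to the event that a transmission succeeds. From [1] we keep the conditioning and the $2\times2$ diagonalization. Everything after that is replaced by one coin toss and one limit. There is no convolution or transform inversion, no second distribution for the symmetric case, and no differentiation under an expectation. No result of [1] is used.

We also reprove Lemmas 3.1 and 3.2 of [1], whose original proofs use calculus to locate the best or worst correlation. Here the first is read off from a network with one interferer, and the second follows from the Cauchy–Schwarz inequality. We do not revisit the coding theorems or the explicit OP bounds of [1].

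Section II describes the model and Section III states the results. Section IV contains an exact numerical check, and Section V concludes. The proofs are in the appendices.

### Notation

We write $\mathcal A^c$ for the complement of an event, $(\cdot)^*$ for the conjugate, $(\cdot)^H$ for the conjugate transpose, and $\partial_1$ for the derivative in the first argument. Also, $\mathcal C(u)=\log_2(1+u)$.

## II. General considerations and network model

### A. Spatial Model and Preliminaries

The source is at the origin, the destination at $d=(D,0)$, and the relay at $r$. The three links have path losses $l_{sd},l_{sr},l_{rd}>0$. Their fading coefficients $h_{sd},h_{sr},h_{rd}$ are independent circular complex Gaussian variables of unit variance, so their squared moduli are unit-mean exponentials.

The interference powers $(I_d,I_r)$ are finite, nonnegative, and independent of these three coefficients. Their joint Laplace transform is

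$$
\mathcal L(\omega_1,\omega_2)=\mathbb E\left[e^{-\omega_1I_d-\omega_2I_r}\right].
$$

The main theorem needs no further assumption.

In the *Poisson model* of [1], the interferers form a planar Poisson process of intensity $\lambda$, and

$$
I_y=\sum_x|h_{xy}|^2\,l(x,y),\qquad y\in\{d,r\},
$$

with independent Rayleigh fading. We take $l>0$ and $\int\min\{1,l(x,y)\}\,dx<\infty$, as holds for $l(x,y)=\|x-y\|^{-\alpha}$ with $\alpha>2$. The Laplace functional of a Poisson process [9] gives

$$
\mathcal L=\exp\left\{-\lambda\int_{\mathbb R^2}(1-\mathcal L_x)\,dx\right\},\qquad
\mathcal L_x(\omega_1,\omega_2)=\frac1{(1+\omega_1l(x,d))(1+\omega_2l(x,r))}. \tag{1}
$$

Here $\mathcal L_x$ is the transform for a lone interferer at $x$. Only Lemma 3.1 uses (1).

We also use an auxiliary Poisson process on the half-line, whose spacings are independent exponentials of mean $a$. If each point is kept independently with probability $a/b<1$, the first kept point is exponential with mean $b$. Indeed, the probability that no point of $[0,t]$ is kept is

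$$
\sum_{n\ge0}e^{-t/a}\frac{(t/a)^n}{n!}\left(1-\frac ab\right)^n=e^{-t/b}. \tag{2}
$$

### B. Outage Events and Achievable Rates

*1) Decode-and-forward.* Fix a rate $R>0$ and put $T=2^R-1$. Let $\rho\in\mathbb C$, $|\rho|\le1$, be the correlation between the source and relay symbols. The cooperative signal power at the destination is

$$
Z=l_{sd}|h_{sd}|^2+l_{rd}|h_{rd}|^2+2\sqrt{l_{sd}l_{rd}}\,\Re(\rho h_{sd}h_{rd}^*).
$$

Define

$$
\mu_{1,2}=\tfrac12\left[l_{sd}+l_{rd}\mp\sqrt{(l_{sd}-l_{rd})^2+4l_{sd}l_{rd}|\rho|^2}\right],\qquad
\mu_3=l_{sr}(1-|\rho|^2).
$$

Decoding at the relay, cooperative transmission and direct transmission fail, respectively, on the events

$$
\mathcal A_{DF}=\{\mu_3|h_{sr}|^2<TI_r\},\qquad
\mathcal B_{DF}=\{Z<TI_d\},\qquad
\mathcal A_{DT}=\{l_{sd}|h_{sd}|^2<TI_d\}.
$$

The relay stays silent when it cannot decode, so the OP is

$$
\mathbb P_{\rm out,DF}=1-\mathbb P(\mathcal A_{DF}^c\cap\mathcal B_{DF}^c)-\mathbb P(\mathcal A_{DF}\cap\mathcal A_{DT}^c). \tag{3}
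$$

*2) Compress-and-forward.* Here $I_d,I_r>0$. Let $\rho_N$, $|\rho_N|\le1$, be the correlation between the two interference signals, and let $n_c>0$ be the compression variance. Put

$$
w_d=h_{sd}\sqrt{l_{sd}/I_d},\qquad w_r=h_{sr}\sqrt{l_{sr}/I_r},\qquad \eta=n_c/I_r.
$$

The CF rate considered in [1] (see also [10]) is $R_{CF}=\min\{R_1,R_2\}$, where

$$
R_1(\rho_N)=\mathcal C\left(\frac{l_{sd}|h_{sd}|^2+l_{rd}|h_{rd}|^2}{I_d}\right)-\mathcal C\left(\frac{1-|\rho_N|^2}{\eta}\right),
$$

$$
R_2(\rho_N)=\mathcal C(\gamma(\rho_N)),\qquad
\gamma(\rho_N)=|w_d|^2+\frac{|w_r-\rho_Nw_d|^2}{1+\eta-|\rho_N|^2}.
$$

## III. Outage behavior

### A. Decode-and-forward

**Theorem 3.1 (OP of DF [1, Thm. 3.1]).** *Let $|\rho|<1$. If $\rho\ne0$ or $l_{sd}\ne l_{rd}$, then*

$$
\mathbb P(\mathcal A_{DF}^c\cap\mathcal B_{DF}^c)=
\frac{\mu_2\,\mathcal L\left(\frac T{\mu_2},\frac T{\mu_3}\right)-\mu_1\,\mathcal L\left(\frac T{\mu_1},\frac T{\mu_3}\right)}{\mu_2-\mu_1}. \tag{4}
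$$

*If $\rho=0$ and $l_{sd}=l_{rd}$, then $\mu_1=\mu_2$ and*

$$
\mathbb P(\mathcal A_{DF}^c\cap\mathcal B_{DF}^c)=
\mathcal L\left(\frac T{\mu_1},\frac T{\mu_3}\right)-\frac T{\mu_1}\,\partial_1\mathcal L\left(\frac T{\mu_1},\frac T{\mu_3}\right). \tag{5}
$$

*In both cases,*

$$
\mathbb P(\mathcal A_{DF}\cap\mathcal A_{DT}^c)=
\mathcal L\left(\frac T{l_{sd}},0\right)-\mathcal L\left(\frac T{l_{sd}},\frac T{\mu_3}\right). \tag{6}
$$

*Proof:* See Appendix A.

In [1] the condition $l_{sd}=l_{rd}$ is written as $\|r-d\|=D$, which is equivalent for a path loss that strictly decreases with distance. At the endpoint $|\rho|=1$ we have $\mu_3=0$. Since $I_r>0$ almost surely in the Poisson model, the relay then never decodes, and (4) and (6) hold trivially with the reading $\mathcal L(\cdot,\infty)=0$.

The idea of the proof is that an exponential signal power of mean $\mu_2$ is a mixture of two others. With probability $\mu_1/\mu_2$ it is an exponential power of mean $\mu_1$, and otherwise it is the cooperative power $Z$. Formula (4) is this statement solved for the term involving $Z$, which explains its negative coefficient.

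The theorem applies to a lone interferer as well as to a Poisson field. Comparing the two gives the optimal correlation.

**Lemma 3.1 (Optimal $\rho$ [1, Lemma 3.1]).** *In the Poisson model, $\lim_{\lambda\to0}\mathbb P_{\rm out,DF}/\lambda$ exists and is nondecreasing in $|\rho|\in[0,1]$. In particular, it is minimized at $\rho=0$.*

*Proof:* See Appendix B.

### B. Compress-and-forward

**Lemma 3.2 (Rate gap in CF [1, Lemma 3.2]).** *For every $|\rho_N|\le1$ and $n_c>0$,*

$$
R_{CF}(\rho_N)\ge R_{CF}(0)-1.
$$

*Proof:* See Appendix C.

The inequality holds for each realization of the network. Hence $\mathbb P(R_{CF}(\rho_N)<R)\le\mathbb P(R_{CF}(0)<R+1)$, which is the reduction behind the CF bounds of [1].

## IV. Numerical Results

The following example can be checked by hand. Take $T=l_{sd}=l_{rd}=1$ and $l_{sr}=4$, and let $I_d,I_r$ be independent unit-mean exponentials. Then $\mathcal L(\omega_1,\omega_2)=1/((1+\omega_1)(1+\omega_2))$.

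| $\lvert\rho\rvert$ | $(\mu_1,\mu_2,\mu_3)$ | Value of (4) or (5) | Value of (6) | OP from (3) |
|---|---|---|---|---|
| $0$ | $(1,1,4)$ | $3/5$ | $1/10$ | $3/10$ |
| $1/2$ | $(1/2,3/2,3)$ | $11/20$ | $1/8$ | $13/40$ |

Formula (11) of Appendix B is derived without (4)–(6). It gives the same two values, $\frac45\cdot\frac14+\frac15\cdot\frac12=\frac3{10}$ and $\frac34\cdot\frac4{15}+\frac14\cdot\frac12=\frac{13}{40}$.

## V. Summary and Final Remarks

The probability of a successful cooperative transmission is the slope of a chord of the function $\mu\mapsto\mu\,\mathcal L(T/\mu,T/\mu_3)$. One coin toss proves this, and in the symmetric configuration the chord becomes a tangent. The argument uses nothing about the joint law of the interference. It therefore also covers non-Poisson networks and background noise, which can be included in $I_d$ and $I_r$.

## Appendix A: Proof of Theorem 3.1

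Let $X,Y$ be unit-mean exponentials, independent of each other and of the network. For $V\ge0$ independent of $(h_{sr},I_d,I_r)$, put

$$
S(V)=\mathbb P\left(\mathcal A_{DF}^c\cap\{V\ge TI_d\}\right).
$$

This number depends only on the law of $V$. Conditioning on $(I_d,I_r)$ gives, for $\mu>0$,

$$
S(\mu X)=\mathbb E\left[e^{-TI_d/\mu}\,e^{-TI_r/\mu_3}\right]=\mathcal L\left(\frac T\mu,\frac T{\mu_3}\right). \tag{7}
$$

Likewise $\mathbb P(\mathcal A_{DT}^c)=\mathcal L(T/l_{sd},0)$. Subtracting $S(l_{sd}|h_{sd}|^2)$ from it proves (6).

Next, $Z=h^HQh$ with

$$
h=\begin{pmatrix}h_{sd}\\h_{rd}\end{pmatrix},\qquad
Q=\begin{pmatrix}l_{sd}&\rho^*\sqrt{l_{sd}l_{rd}}\\ \rho\sqrt{l_{sd}l_{rd}}&l_{rd}\end{pmatrix}.
$$

The eigenvalues of $Q$ are $\mu_1,\mu_2>0$, and the law of $h$ is invariant under unitary maps. Thus $Z$ has the law of $\mu_1X+\mu_2Y$, and

$$
\mathbb P(\mathcal A_{DF}^c\cap\mathcal B_{DF}^c)=S(\mu_1X+\mu_2Y). \tag{8}
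$$

Now let $0<a<b$. Take a Poisson process on the half-line with mean spacing $a$, independent of the network, and keep each point independently with probability $a/b$. By (2), the first kept point has the law of $bX$.

Consider the coin tossed for the first point, which lies at $aX$. If that point is kept, it is the first kept point. If not, the process starts afresh there, and the first kept point lies at $aX+bY$. By total probability,

$$
S(bX)=\frac ab\,S(aX)+\left(1-\frac ab\right)S(aX+bY). \tag{9}
$$

Put $g(\mu)=\mu\,\mathcal L(T/\mu,T/\mu_3)$. By (7), we can rewrite (9) as

$$
\frac{g(b)-g(a)}{b-a}=S(aX+bY). \tag{10}
$$

Both sides are symmetric in $a$ and $b$, so (10) holds for all distinct $a,b>0$. Taking $(a,b)=(\mu_1,\mu_2)$ and using (8) proves (4).

Finally, let $b\to a$ in (10). The event $\{aX+aY=TI_d\}$ has probability zero, so the right side tends to $S(aX+aY)$ by bounded convergence. Hence $g$ is differentiable, with $g'(a)=S(aX+aY)$, and so is $\mathcal L(\omega,T/\mu_3)=(\omega/T)\,g(T/\omega)$ for $\omega>0$. When $\mu_1=\mu_2$, the probability (8) is therefore $g'(\mu_1)$, which is (5) by the chain rule. ∎

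## Appendix B: Proof of Lemma 3.1

Let $P_x$ be the OP when the only interferer is at $x$. Then $I_d$ and $I_r$ are independent exponentials with means $l(x,d)$ and $l(x,r)$. The relay decodes with probability

$$
q=\frac{\mu_3}{\mu_3+Tl(x,r)},
$$

independently of the events at the destination. With $s=1/(Tl(x,d))$, a signal power $V$ independent of $I_d$ fails with probability $\mathbb E[e^{-sV}]$. For the direct power, and for $Z$, which has the law of $\mu_1X+\mu_2Y$, these probabilities are

$$
u=\frac1{1+sl_{sd}},\qquad
v=\frac1{(1+s\mu_1)(1+s\mu_2)}=\frac1{1+s(l_{sd}+l_{rd})+s^2l_{sd}l_{rd}(1-|\rho|^2)}.
$$

Therefore

$$
P_x=qv+(1-q)u=u-q(u-v). \tag{11}
$$

Both $q$ and $u-v$ are nonnegative and decrease with $|\rho|$, while $u$ does not depend on $\rho$. So $P_x$ is nondecreasing in $|\rho|$. Also $0\le P_x\le u\le\min\{1,Tl(x,d)/l_{sd}\}$, which is integrable. It remains to show that

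$$
\lim_{\lambda\to0}\frac{\mathbb P_{\rm out,DF}}\lambda=\int_{\mathbb R^2}P_x\,dx. \tag{12}
$$

Suppose first that $\mu_1\ne\mu_2$. By (3), (4) and (6), the OP is a finite sum $\sum_kc_k\,(1-\mathcal L(\boldsymbol\omega_k))$. The coefficients $c_k$ and the points $\boldsymbol\omega_k$ do not depend on the law of the interference. For $|\rho|=1$ the sum is the single term $1-\mathcal L(T/l_{sd},0)$. By (1),

$$
\frac{\mathbb P_{\rm out,DF}}\lambda\longrightarrow\int_{\mathbb R^2}\sum_kc_k\,(1-\mathcal L_x(\boldsymbol\omega_k))\,dx.
$$

The integrand is $P_x$, by the same formula applied to the lone interferer.

If $\mu_1=\mu_2$, then $\rho=0$. Replace the number $l_{rd}$ in $Z$ by $l_{rd}\pm\varepsilon$, leaving the interference unchanged. The original OP lies between the two perturbed ones, and (12) holds for each of them. As $\varepsilon\to0$, both integrals tend to $\int P_x\,dx$ by (11) and dominated convergence. This proves (12) in the remaining case. ∎

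## Appendix C: Proof of Lemma 3.2

Put $m=1+\eta-|\rho_N|^2>0$. By the Cauchy–Schwarz inequality,

$$
|w_r|^2=\left|\rho_Nw_d+\sqrt m\cdot\frac{w_r-\rho_Nw_d}{\sqrt m}\right|^2
\le(|\rho_N|^2+m)\,\gamma(\rho_N)=(1+\eta)\,\gamma(\rho_N).
$$

Since also $|w_d|^2\le\gamma(\rho_N)$, we obtain

$$
\gamma(0)=|w_d|^2+\frac{|w_r|^2}{1+\eta}\le2\gamma(\rho_N).
$$

Thus $R_2(0)\le R_2(\rho_N)+1$. By its definition, $R_1(0)\le R_1(\rho_N)$. Taking the minimum of the two rates proves the lemma. ∎
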